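\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\Z{{\mathbb Z}} \def\Q{{\mathbb Q}} \def\R{{\mathbb R}} \def\C{{\mathbb C}}
\def\cO{{\mathcal O}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}

\begin{document}

\title{The refined Peck theorem without units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(1,\alpha_1,\ldots,\alpha_n)$ be a basis of a real number field, with $n\ge2$. Peck proved that a logarithmic factor can be gained in $n-1$ of the inequalities $\Vert Q\alpha_i\Vert\ll Q^{-1/n}$. Bugeaud and de Mathan, and independently Dhanda, Flynn, and Haynes, showed that the gain may be shared unequally among them. We give a short proof of this refinement from two applications of the box principle and one algebraic identity. It uses neither units nor their logarithms. We also give a short proof of the companion $p$-adic theorem of Bugeaud and de Mathan.
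\end{abstract}

\maketitle

\section{Introduction}

Write $\Vert x\Vert$ for the distance from a real number $x$ to $\Z$. Littlewood conjectured that
$$\inf_{Q\ge1}\,Q\,\Vert Q\alpha_1\Vert\,\Vert Q\alpha_2\Vert=0$$
for all real $\alpha_1,\alpha_2$. The case of two elements of one cubic field was settled by Cassels and Swinnerton-Dyer \cite{CS} in 1955. Six years later, Peck \cite{Pe} treated an arbitrary basis $(1,\alpha_1,\ldots,\alpha_n)$ of a real number field, with $n\ge2$. He showed that the system
\begin{equation}\label{peck}
Q^{1/n}\Vert Q\alpha_i\Vert\ll(\log Q)^{-\nu_i},\quad 1\le i\le n-1,\qquad Q^{1/n}\Vert Q\alpha_n\Vert\ll1,
\end{equation}
has infinitely many solutions $Q\ge2$ when every $\nu_i$ equals $1/(n-1)$.

The symbols $\ll$, $\gg$, $\asymp$, and $O$ have their usual meaning. Unless we say otherwise, their constants depend on $\alpha_1,\ldots,\alpha_n$ alone, and also on $p$ when a prime $p$ is involved.

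Peck conjectured that the total gain $\log Q$ can be divided at will among the first $n-1$ inequalities. The following result in this direction is due to Bugeaud and de Mathan \cite[Theorem 1.1]{BdM}. Dhanda, Flynn, and Haynes \cite[Theorem 5]{DFH} found it independently, in a slightly different form which we recover in Section 4.

\begin{Theorem}\label{main}
Let $n\ge2$, and let $(1,\alpha_1,\ldots,\alpha_n)$ be a basis over $\Q$ of a real number field $E$. There is a constant $C=C(\alpha_1,\ldots,\alpha_n)>0$ with the following property. Whenever the real numbers $\eps_1,\ldots,\eps_{n-1}$ satisfy
\begin{equation}\label{cond}
0<\max_{1\le i\le n-1}\eps_i^2\le\min_{1\le i\le n-1}\eps_i,
\end{equation}
some positive integer $Q$ satisfies
\begin{equation}\label{approx}
Q^{1/n}\Vert Q\alpha_i\Vert\le C\eps_i,\quad1\le i\le n-1,\qquad Q^{1/n}\Vert Q\alpha_n\Vert\le C,
\end{equation}
and
\begin{equation}\label{size}
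\log Q\le\frac{C}{\eps_1\cdots\eps_{n-1}}.
\end{equation}
\end{Theorem}

It follows that \eqref{peck} has infinitely many solutions for any positive $\nu_1,\ldots,\nu_{n-1}$ with sum $1$ and $\max\nu_i\le2\min\nu_i$. To see this, take $\eps_i=T^{-\nu_i}$ with $T$ large. Then $\log Q\le CT$, and $Q$ tends to infinity with $T$ because $\alpha_1$ is irrational and $\Vert Q\alpha_1\Vert$ tends to $0$.

Our purpose is to give a simpler proof of Theorem \ref{main}. Both earlier proofs follow Peck in constructing a large unit whose other conjugates are almost equal. They start from Dirichlet's unit theorem, pass to the logarithms of the conjugates, solve a system of linear inequalities, and return by a Taylor expansion. In \cite{BdM} the system is solved by the box principle, with extra unknowns for the branches of the complex logarithms, and Baker's theorem is used to show that the unit is large. In \cite{DFH} it is solved by Minkowski's convex body theorem.

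We use none of these three theorems. We take no logarithms of conjugates, and real and nonreal embeddings are treated alike. The box principle gives an algebraic integer $x_k$ of bounded norm at each scale $R^k$. We multiply one thin box by each of the rescaled $x_k$. Two of the images must overlap, for lack of room, and the corresponding quotient $x_k/x_l$ yields $Q$. This quotient need not be a unit, and it is automatically large because the two scales differ.

Several ideas are borrowed. The passage from a field element to an approximation by means of traces goes back to Peck, and Lemma \ref{coord} is a form of \cite[$(2.4')$]{BdM} and of \cite[Lemma 6]{DFH}. That \eqref{cond} serves to absorb a quadratic error was observed in both \cite{BdM} and \cite{DFH}. Taking quotients of integers of bounded norm is the classical device behind the solution of Pell's equation and the unit theorem. Forcing an overlap by comparing volumes is the argument of Poincar\'e's recurrence theorem and of Blichfeldt's principle \cite{Bl}. What we add is the multiplicative use of that argument in Lemma \ref{overlap}, which applies to an arbitrary bounded sequence with bounded inverses and so requires no group of units.

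The same quotients are useful in the mixed problem of de Mathan and Teuli\'e \cite{dMT}, where $Q$ is required to be divisible by a high power of a prime. They give a quick proof of \cite[Theorem 1.2]{BdM}, which we now state. Here the rank of the unit group appears in the statement and is used in the proof, but the $p$-adic logarithms of \cite{BdM} are not needed.

\begin{Theorem}\label{padic}
Let $n\ge1$, let $(1,\alpha_1,\ldots,\alpha_n)$ be a basis over $\Q$ of a real number field $E$ of unit rank $r$, and let $p$ be a prime. For every integer $s\ge0$ there are integers $Q_{0,s}>0$ and $Q_{1,s},\ldots,Q_{n,s}$ with
$$Q_{0,s}^{1/n}\,|Q_{0,s}\alpha_i-Q_{i,s}|\ll1,\quad1\le i\le n,\qquad\log Q_{0,s}\ll p^{(r+1)s},$$
such that $p^{2s}$ divides $Q_{0,s}$ and $p^s$ divides $Q_{1,s},\ldots,Q_{n-1,s}$. In particular, with $|p|_p=1/p$,
$$\liminf_{Q\to+\infty}\,Q^{1/n}\,(\log Q)^{2/(r+1)}\,|Q|_p\max_{1\le i\le n}\Vert Q\alpha_i\Vert<+\infty.$$
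\end{Theorem}

Section 2 contains the whole proof of Theorem \ref{main}, and Section 3 that of Theorem \ref{padic}. Some comments are gathered in Section 4.

\section{Proof of Theorem 1.1}

Let $\sigma_0,\ldots,\sigma_n$ be the embeddings of $E$ in $\C$, with $\sigma_0$ the identity. Write $\Tr$ and $\Nm$ for the trace and the norm, and $\cO$ for the ring of integers of $E$. Put $\alpha_0=1$, and define $\beta_0,\ldots,\beta_n\in E$ by $\Tr(\alpha_i\beta_j)=\delta_{i,j}$. Fix an integer $D\ge1$ such that all the numbers $D\alpha_i$ and $D\alpha_i\beta_n$ lie in $\cO$. For $w\in E$, put
$$Q_i(w)=\Tr(D\alpha_i\beta_nw),\quad0\le i\le n.$$
These are rational integers when $w\in\cO$.

We multiply vectors of $\C^n$ coordinate by coordinate, and identify a scalar $\lambda$ with $(\lambda,\ldots,\lambda)$. The maximum norm $|\cdot|$ satisfies $|yz|\le|y|\,|z|$. For $w\in E$, put
$$\sigma(w)=(\sigma_1(w),\ldots,\sigma_n(w)).$$
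Let $A$ be the real vector space spanned by $\sigma(E)$. It is closed under multiplication. Finally, put $e_i=\sigma(\beta_i/\beta_n)$ for $0\le i\le n$, so that $e_n=1$.

The first lemma says that errors of approximation are coordinates in $A$.

\begin{Lemma}\label{coord}
The vectors $e_1,\ldots,e_n$ form a basis of $A$ over $\R$, and
\begin{equation}\label{err}
D\sigma(w)=\sum_{i=1}^n\bigl(Q_i(w)-Q_0(w)\alpha_i\bigr)e_i,\quad w\in E.
\end{equation}
\end{Lemma}

\begin{proof}
By the definition of the $\beta_i$, the square matrices $(\sigma_j(\alpha_i))_{i,j}$ and $(\sigma_j(\beta_i))_{j,i}$ are inverse to each other. Multiplying them in the opposite order gives $\sum_{i=0}^n\alpha_i\sigma_j(\beta_i)=0$ for $1\le j\le n$, that is,
$$e_0=-\alpha_1e_1-\cdots-\alpha_ne_n.$$
Applying $\sigma$ to the expansion $Dw=\sum_{i=0}^nQ_i(w)\beta_i/\beta_n$ now gives \eqref{err}. Hence $e_1,\ldots,e_n$ span $A$ over $\R$. As the matrices above are invertible, $\sigma(E)$ spans $\C^n$ over $\C$. Therefore so do $e_1,\ldots,e_n$, and they are linearly independent.
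\end{proof}

Let $L_1,\ldots,L_n\colon A\to\R$ be the coordinates in this basis. We measure volumes in $A$ using these coordinates. Observe that $|L_i(z)|\ll|z|$ for all $i$, and that $L_i(1)=0$ for $i\le n-1$.

Next comes the first use of the box principle.

\begin{Lemma}\label{dir}
For every integer $X\ge1$ there is a nonzero $x\in\cO$ with
$$|x|\asymp X^{-n},\qquad|\sigma_j(x)|\asymp X,\quad1\le j\le n.$$
In particular, $1\le|\Nm(x)|\ll1$.
\end{Lemma}

\begin{proof}
Among the $(X+1)^n$ integer combinations of $\alpha_1,\ldots,\alpha_n$ with coefficients in $[0,X]$, two have fractional parts at most $X^{-n}$ apart. Subtracting, we get integers $b_0,\ldots,b_n$, not all zero, with $|b_i|\ll X$ and $|\sum b_i\alpha_i|\le X^{-n}$. Then $x=D\sum b_i\alpha_i$ is a nonzero element of $\cO$, and each of the numbers
$$X^n|x|,\quad|\sigma_1(x)|/X,\quad\ldots,\quad|\sigma_n(x)|/X$$
is $\ll1$. Their product is $|\Nm(x)|\ge1$, so each of them is also $\gg1$.
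\end{proof}

The second use is the main step.

\begin{Lemma}\label{overlap}
Let $K\ge1$, and let $a_0,a_1,\ldots$ be invertible elements of $A$ with $|a_k|\le K$ and $|a_k^{-1}|\le K$. Let $\eps_1,\ldots,\eps_{n-1}\in(0,1]$, and put $\delta=\max\eps_i$. Then there are indices $k<l$ such that
$$l\ll\frac1{\eps_1\cdots\eps_{n-1}},\qquad|L_i(a_k/a_l)|\ll\eps_i+\delta^2,\quad1\le i\le n-1,$$
where the constants may also depend on $K$.
\end{Lemma}

\begin{proof}
Put
$$U=\{u_1e_1+\cdots+u_{n-1}e_{n-1}:0\le u_i\le\eps_i\},\qquad B=[1,2]+U.$$
Since $e_n=1$, the box $B$ has volume $V=\eps_1\cdots\eps_{n-1}\le1$. Multiplication by $a_k^{-1}$ is a linear map of $A$ of norm at most $K$, so it multiplies volumes by at most $K^n$. Thus each set $a_kB$ has volume at least $K^{-n}V$. All these sets lie in one ball of radius $\ll1$. Hence $a_kB$ meets $a_lB$ for some $k<l\ll1/V$.

Put $g=a_k/a_l$. There are $\lambda,\mu\in[1,2]$ and $u,v\in U$ with
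$$g(\lambda+u)=\mu+v.$$
Multiplying by $\lambda-u$, we obtain
\begin{equation}\label{identity}
\lambda^2g=\lambda\mu+(\lambda v-\mu u)+(gu^2-uv).
\end{equation}
Apply $L_i$, where $i\le n-1$. The scalar $\lambda\mu$ contributes $0$. The second term contributes at most $2\eps_i$ in absolute value. The third contributes $O(\delta^2)$, because $|g|\le K^2$ and $|u|,|v|\ll\delta$. As $\lambda\ge1$, the lemma follows.
\end{proof}

It remains to combine the three lemmas. Let $R\ge2$ be an integer. Until $R$ is fixed below, no implied constant depends on it. For $k\ge0$, let $x_k$ be given by Lemma \ref{dir} with $X=R^k$, and put
$$a_k=R^{-k}\sigma(x_k).$$
Both $a_k$ and $a_k^{-1}=R^k\sigma(1/x_k)$ belong to $A$, and $|a_k|,|a_k^{-1}|\ll1$.

For any pair $k<l$, put
\begin{equation}\label{defw}
H=R^{l-k},\qquad w=\Nm(x_l)\,\frac{x_k}{x_l},\qquad Q=|Q_0(w)|.
\end{equation}
The number $\Nm(x_l)/x_l=\sigma_1(x_l)\cdots\sigma_n(x_l)$ is an algebraic integer, so $w\in\cO$. Moreover,
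$$|w|\asymp H^n,\qquad\sigma(w)=\frac{\Nm(x_l)}{H}\cdot\frac{a_k}{a_l}.$$
In particular $|\sigma(w)|\ll1$, whence $Q_0(w)=D\beta_nw+O(1)$. Since $H\ge R$, we can fix $R$, in terms of $\alpha_1,\ldots,\alpha_n$ only, so that $1\le Q\ll H^n$ for every pair $k<l$. By \eqref{err} and the expression for $\sigma(w)$, every such pair then satisfies
\begin{equation}\label{pair}
\log Q\ll l,\qquad Q^{1/n}\,|Q_0(w)\alpha_i-Q_i(w)|\ll|L_i(a_k/a_l)|\ll1,\quad1\le i\le n.
\end{equation}

Now assume \eqref{cond} and put $\delta=\max\eps_i$. Then $0<\delta^2\le\eps_i\le\delta$, so $\delta\le1$. Choose $k<l$ by Lemma \ref{overlap}. We get $l\ll1/(\eps_1\cdots\eps_{n-1})$ and $|L_i(a_k/a_l)|\ll\eps_i$ for $i\le n-1$. As the $Q_i(w)$ are integers, \eqref{pair} gives \eqref{approx} and \eqref{size}. \qed

\section{Proof of Theorem 1.2}

Lemmas \ref{coord} and \ref{dir} and the estimates \eqref{pair} are valid for $n=1$ as well. Only the choice of the pair $k<l$ has to be changed. We may take $s\ge1$, since the integers found for $s=1$ also serve for $s=0$. As in the proof of \cite[Theorem 2]{DFH}, we use congruence subgroups of the unit group $G$ of $\cO$.

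Let $G_s$ be the group of units congruent to $1$ modulo $p^s\cO$. By the binomial formula, $u\in G_s$ implies $u^p\in G_{s+1}$. Thus $G_s$ contains the $p^{s-1}$-th powers of all elements of $G_1$. The group $G$ is finitely generated of rank $r$, and $G_1$ has finite index in it. Hence $[G:G_s]\ll p^{rs}$.

For $0\le i\le n-1$ we have $Q_i(1)=0$. So, for $u\in G_s$, the integer $Q_i(u)=Q_i(u-1)$ is divisible by $p^s$. Furthermore, for $u,v\in G_s$,
$$Q_0(uv)-Q_0(u)-Q_0(v)=Q_0\bigl((u-1)(v-1)\bigr)\equiv0\pmod{p^{2s}}.$$
This congruence replaces the second order expansion of the $p$-adic logarithm in \cite{BdM}. It shows that $Q_0$ induces a homomorphism $G_s\to p^s\Z/p^{2s}\Z$. Its kernel $W_s$ has index $\ll p^{(r+1)s}$ in $G$.

The $x_k$ have bounded norms, so they generate only $O(1)$ distinct ideals. They therefore lie in $O(1)$ cosets of $G$ in $E^\times$, hence in $O(p^{(r+1)s})$ cosets of $W_s$. It follows that $x_k/x_l\in W_s$ for some $k<l\ll p^{(r+1)s}$. With $w$ as in \eqref{defw}, put
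$$Q_{i,s}=\pm Q_i(w)=\pm\Nm(x_l)\,Q_i(x_k/x_l),\quad0\le i\le n,$$
the common sign being chosen so that $Q_{0,s}>0$. The divisibility properties hold because $x_k/x_l\in W_s$, and the inequalities come from \eqref{pair}. The last assertion of the theorem follows, since $Q_{0,s}\ge p^{2s}$ tends to infinity. \qed

\section{Additional remarks}

Condition \eqref{cond} was used only in the last paragraph of Section 2. For arbitrary $\eps_1,\ldots,\eps_{n-1}\in(0,1]$ with maximum $\delta$, the same proof gives \eqref{approx} and \eqref{size} with $C(\eps_i+\delta^2)$ in place of $C\eps_i$.

This contains the formulation of \cite[Theorem 5]{DFH}. Fix $c>0$, and let $f_1,\ldots,f_{n-1}\ge1$ satisfy $f_1\cdots f_{n-1}=\log T$ and $\max f_i\le c\min f_i^2$. Put $\eps_i=C^{1/(n-1)}/f_i$. Since $c\min f_i^2\ge(\log T)^{1/(n-1)}$, all the $\eps_i$ are at most $1$ when $T$ is large in terms of $c$ and $C$. Also $\delta^2\le cC^{1/(n-1)}\eps_i$. We obtain a positive integer $Q\le T$ with
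$$Q^{1/n}\Vert Q\alpha_i\Vert\ll(1+c)/f_i,\quad1\le i\le n-1,\qquad Q^{1/n}\Vert Q\alpha_n\Vert\ll1.$$

The term $\delta^2$ comes from the last bracket in \eqref{identity}, and we do not know how to remove it. Thus our argument does not settle Peck's conjecture in general. For the natural bases of real biquadratic fields, see \cite[Theorem 3]{DFH}.

Finally, the appeal to Baker's theorem in \cite{BdM} yields as a by-product a lower bound $\log Q\gg\delta^{-\kappa}$, with $\kappa>0$. This bound is not part of Theorem \ref{main} and is not needed to get infinitely many solutions of \eqref{peck}. We have not reproved it, nor the $p$-adic lower bound \cite[Theorem 1.3]{BdM}.

\end{document}
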